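\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Qed}{\rule{2.5mm}{3mm}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{proof}{{\noindent\sc Proof.}}{\hfill $\Qed$\medskip}

\begin{document}

\begin{center}
{\bf\large SINGLE-TRACK GRAY CODES OF FULL PERIOD\\ OVER ARBITRARY ALPHABETS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is shown that for $q\ge 3$ all $q^n$ words of length $n$ over an alphabet of size $q$ can be arranged in a single-track Gray code if and only if every prime divisor of $n$ divides $q$. The codes are obtained by lifting Hamilton cycles from quotients of Hamming graphs by semiregular automorphisms.
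\end{abstract}

\begin{quotation}
\noindent{\em Keywords:} Hamming graph, Hamilton cycle, semiregular automorphism, single-track Gray code.
\end{quotation}

\section{Introductory remarks}
\label{sec:intro}

The subject of this paper is the existence of Hamilton cycles of Hamming graphs along which all coordinates run through the same cyclic sequence. A {\em Gray code} of length $n$ and period $P$ over an alphabet of size $q$ is a cyclic list of $P$ distinct words of length $n$ in which consecutive words differ in exactly one position. The $n$ columns of the list are its {\em tracks}. The code is {\em single-track} if every track is a cyclic shift of the first one, and it has {\em full period} if $P=q^n$. Single-track codes were introduced in 1996 by Hiltgen, Paterson and Brandestini \cite{HPB}. They allow the position of a wheel to be read from one ring of symbols instead of $n$ rings.

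Most of the known results concern $q=2$. The period of a binary single-track code is a multiple of $2n$ \cite{HPB}, so full period is possible only if $n$ is a power of $2$. For these lengths Etzion and Paterson \cite{EP} attained the period $2^n-2n$, and Schwartz and Etzion \cite{SE} proved that $2^n$ cannot be attained when $n\ge4$. (Their extension of this result to prime alphabets restricts the way in which a symbol may change. No such restriction is made here.) Optimal binary codes have recently been found for odd prime lengths up to $47$ by Dzoba \cite{Dz}, and for lengths twice an odd prime by Shi and Dai \cite{SD}. For further background see \cite{Mu}.

Larger alphabets behave differently. Etzion \cite{Et} recently constructed single-track codes of full period and length $q^t$ for $q=3$ and $q=5$. To our knowledge, the existence problem has remained open for larger primes and for composite $q$. We solve it for all alphabets and all lengths.

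\begin{theorem}
\label{the:main}
Let $q\ge3$ and $n\ge1$. A single-track Gray code of length $n$ and period $q^n$ over an alphabet of size $q$ exists if and only if every prime divisor of $n$ divides $q$.
\end{theorem}

For $q=3$ and $n\ge9$ we quote \cite{Et}. All other cases are proved below.

The method is the one used by Kutnar and \v Sparl \cite{KS} for vertex-transitive graphs of order $6p$, which goes back to \cite{MP,Al}. One takes the quotient by a semiregular automorphism and looks there for a Hamilton cycle whose lift is connected. Parallel edges of the quotient serve to correct a cycle whose lift falls apart. In \cite{KS} the semiregular automorphism has few orbits, and the possible quotients can be listed. Here they have exponentially many vertices, so the main task is to construct a Hamilton cycle while keeping exact control of its lift. The automorphisms we use are twisted shifts, as in \cite{EP,SE}. Symmetric Hamilton cycles of hypercubes, and their relation to codes with few tracks, are studied in \cite{GMM}.

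Section~\ref{sec:notation} contains the notation and the lifting lemma. Prime lengths are treated in Section~\ref{sec:prime}, separately for the primes $2$, $3$ and $p\ge5$. In Section~\ref{sec:comp} we pass from a prime length to its multiples. Theorem~\ref{the:main} is deduced in Section~\ref{sec:proof}.

\section{Notation and preliminary results}
\label{sec:notation}

We write $Y^m$ for the $m$-th Cartesian power of a graph $Y$, and $u\sim v$ for adjacency. The {\em Hamming graph} $H(n,q)$ is $K_q^n$, with vertex set $\ZZ_q^n$. Its Hamilton cycles are the Gray codes of full period. An automorphism of $H(n,q)$ is {\em cyclic} if it permutes the coordinates as an $n$-cycle and applies some permutation of the symbols in each coordinate. If $\rho$ is cyclic, then its order is a multiple of $n$, and so every generator of $\la\rho\ra$ is cyclic.

A permutation is {\em semiregular} if all of its orbits have the same length. Let $C=(w_t)_{t\in\ZZ_N}$ be a Hamilton cycle of a graph $Y$ and let $L$ divide $N$. An automorphism $\sigma$ of $Y$ {\em rotates $C$ with step $L$} if $\sigma(w_t)=w_{t+L}$ for all $t$. In this situation we call $C$ {\em extendable} if $L\ge3$ and, in addition, either $L$ is even or some three consecutive vertices of $C$ form a triangle.

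The following is the form of the lifting lemma that we need (compare \cite[Lemma~2.5]{KS}).

\begin{lemma}
\label{lem:lift}
Let $\rho$ be a semiregular automorphism of order $k$ of a graph $Y$ with at least three vertices. Let $w_0w_1\ldots w_{L-1}$ be a path meeting every orbit of $\rho$ exactly once, and suppose that $w_{L-1}\sim\rho^v(w_0)$, where $\gcd(v,k)=1$. Then $\rho^v$ rotates a Hamilton cycle of $Y$ with step $L$.
\end{lemma}

\begin{proof}
The images of the path under $1,\rho^v,\rho^{2v},\ldots,\rho^{(k-1)v}$ partition the vertex set. The last vertex of each image is adjacent to the first vertex of the next one, cyclically.
\end{proof}

\begin{lemma}
\label{lem:track}
If a cyclic automorphism $\sigma$ rotates a Hamilton cycle of $H(n,q)$, then there is a single-track Gray code of length $n$ and period $q^n$.
\end{lemma}

\begin{proof}
Let $(w_t)$ be the cycle and $L$ the step. For $0\le j<n$ let $y_j(w)$ be the first coordinate of $\sigma^j(w)$. Each $y_j(w)$ is a bijective function of one coordinate of $w$, and different $j$ give different coordinates. Hence $w\mapsto(y_0(w),\ldots,y_{n-1}(w))$ is an automorphism of $H(n,q)$. The image of the cycle under this map is single-track, because $y_j(w_t)=y_0(w_{t+jL})$.
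\end{proof}

\begin{lemma}
\label{lem:free}
Let $\la\tau\ra$ be a cyclic group of order $mk$ acting on a set, where every prime divisor of $m$ divides $k$. If all point stabilizers in $\la\tau^m\ra$ are trivial, then so are all point stabilizers in $\la\tau\ra$.
\end{lemma}

\begin{proof}
Every prime dividing $mk$ divides $k$, so every subgroup of $\la\tau\ra$ of prime order lies in $\la\tau^m\ra$.
\end{proof}

Let $uv$ be an edge of a cycle and $u'v'$ an edge of a path or cycle disjoint from it, with $u\sim u'$ and $v\sim v'$. A {\em switch} replaces $uv$ and $u'v'$ by $uu'$ and $vv'$. It merges two cycles into one cycle, and it merges a path and a cycle into one path with the same ends as before.

Finally, we record the result of Etzion that we use.

\begin{proposition}{\rm\cite{Et}}
\label{pro:etzion}
For every $t\ge2$ there is a single-track Gray code of length $3^t$ and period $3^{3^t}$ over an alphabet of size $3$.
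\end{proposition}

\section{Prime lengths}
\label{sec:prime}

Throughout this section $p$ is a prime and $q\ge3$ is a multiple of $p$. We extend each word $(x_1,\ldots,x_p)$ of $H(p,q)$ to a sequence $(x_i)_{i\in\ZZ}$ by the rule $x_{i+p}=x_i+1$. Define $\rho$ and $S$ by
$$(\rho x)_i=x_{i+1},\qquad S(x)=x_1+\cdots+x_p\in\ZZ_q .$$
Then $\rho$ is a cyclic automorphism of order $pq$, its power $\rho^p$ adds $1$ to every entry, and
\begin{equation}
\label{eq:S}
S(\rho x)=S(x)+1 .
\end{equation}

For $i\in\ZZ_p$, the {\em line of direction $i$} through $x$ consists of the $q$ words that agree with $x$ at all positions not congruent to $i$ modulo $p$. Lines are cliques, and $\rho$ maps lines of direction $i$ to lines of direction $i-1$. Adding a nonzero constant to all entries fixes no word and no line. By Lemma~\ref{lem:free}, all orbits of $\rho$ on words and on lines therefore have length $pq$. In particular, there are $q^{p-1}/p$ orbits of words.

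\begin{lemma}
\label{lem:2}
Let $p=2$. Then $H(2,q)$ has an extendable Hamilton cycle rotated by a cyclic automorphism of order $2q$ if $q\ge6$, and of order $4$ if $q=4$.
\end{lemma}

\begin{proof}
Let $q\ge6$. The orbit of $(x_1,x_2)$ under $\rho$ is determined by the pair $\{d,1-d\}$, where $d=x_2-x_1$. Thus the path $(0,1),(0,2),\ldots,(0,q/2)$ meets every orbit once. Its last vertex is adjacent to $(0,0)=\rho^{-1}(0,1)$, and its first three vertices form a triangle. Now Lemma~\ref{lem:lift} applies.

For $q=4$ use the semiregular automorphism $\rho'(x_1,x_2)=(x_2,x_1+2)$ of order $4$. The path $(0,0),(0,1),(1,1),(1,0)$ meets each of its four orbits once, and $(1,0)\sim(2,0)=\rho'^{\,3}(0,0)$. The step is $4$, which is even.
\end{proof}

For odd $p$ we obtain the Hamilton cycle of the quotient from a closed trail through lines. This is the idea behind the theorem of Harary and Nash-Williams \cite{HN} on line graphs. Euler circuits are also used, for binary codes, in \cite{SD}.

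A {\em transit} is a triple $(\ell,x,\ell')$, where $\ell$ and $\ell'$ are distinct lines through the word $x$. We say that $x$ is {\em outgoing} at $\ell$ and {\em incoming} at $\ell'$. Let $\T$ be a $\rho$-invariant set of transits. Let $D(\T)$ be the digraph whose vertices are the lines occurring in $\T$, with one arc from $\ell$ to $\ell'$ for each $(\ell,x,\ell')\in\T$. Its quotient by $\la\rho\ra$, with loops and multiple arcs retained, is denoted by $D(\T)/\rho$. Connectedness of digraphs is meant in the undirected sense.

We call $\T$ {\em balanced} if every line has equally many outgoing and incoming words. In that case, by (\ref{eq:S}), the quantity
$$\delta(\ell)=\sum_{x\ \mathrm{outgoing\ at}\ \ell}S(x)\;-\sum_{x\ \mathrm{incoming\ at}\ \ell}S(x)$$
depends only on the orbit of $\ell$. We let $\delta(\T)\in\ZZ_q$ be its sum over all orbits of lines.

\begin{lemma}
\label{lem:trail}
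Let $p$ be odd and let $\T$ be a balanced $\rho$-invariant set of transits such that
\begin{itemize}
\item[(i)] no word occurs in two transits;
\item[(ii)] every word lies on a line that is a vertex of $D(\T)$;
\item[(iii)] $D(\T)/\rho$ is connected;
\item[(iv)] $\delta(\T)$ is a unit of $\ZZ_q$.
\end{itemize}
Then a generator of $\la\rho\ra$ rotates a Hamilton cycle of $H(p,q)$ with step $q^{p-1}/p$. If some word occurs in no transit, this cycle is extendable.
\end{lemma}

\begin{proof}
The digraph $D(\T)/\rho$ is connected and has equal in- and outdegrees, so it has an Euler circuit. Lift it to a walk
$$\ell_0,\ x^{(1)},\ \ell_1,\ x^{(2)},\ \ldots,\ x^{(r)},\ \ell_r=\rho^v\ell_0$$
in $D(\T)$, and put $x^{(r+1)}=\rho^vx^{(1)}$. For $1\le t\le r$, the word $x^{(t)}$ is incoming and $x^{(t+1)}$ is outgoing at $\ell_t$. By (\ref{eq:S}), we have in $\ZZ_q$
$$v=S(x^{(r+1)})-S(x^{(1)})=\sum_{t=1}^r\bigl(S(x^{(t+1)})-S(x^{(t)})\bigr)=\delta(\T).$$
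Since $p$ divides $q$, it follows from (iv) that $\gcd(v,pq)=1$.

By (i), the words $x^{(1)},\ldots,x^{(r)}$ lie in different orbits. By (ii), each remaining orbit has a member on some $\ell_t$ with $1\le t\le r$. Insert one such member between $x^{(t)}$ and $x^{(t+1)}$. In the resulting list, consecutive words lie on a common line. They are distinct, because there are $q^{p-1}/p\ge3$ orbits. Hence Lemma~\ref{lem:lift} applies. An inserted word and its two neighbours on the cycle lie on one line, and so they form a triangle.
\end{proof}

\begin{lemma}
\label{lem:3}
Let $p=3$. Then a generator of $\la\rho\ra$ rotates a Hamilton cycle of $H(3,q)$, which is extendable if $q>3$.
\end{lemma}

\begin{proof}
The differences $d_i=x_{i+1}-x_i$ of a word have period $3$, and $d_1+d_2+d_3=1$. Orbits of words correspond to such triples $(d_1,d_2,d_3)$ up to cyclic rotation. On a line of direction $i$ the difference $d_{i+1}$ is constant, and we call it the {\em type} of the line. Orbits of lines correspond to types. The three lines through a word thus correspond to its three differences. Along a line, $S$ equals a constant plus the difference $d_{i+2}$ that follows the type.

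Put $B=\{1\}$ if $q$ is odd, and $B=\{1,4\}$ if $q$ is even. For $a\in\ZZ_q$ and $\beta\in B$ consider the words with cyclic triple of differences
$$(a,\ a+\beta,\ 1-2a-\beta).$$
Through each of them take the transit from the line corresponding to the first entry to the line corresponding to the second. Modulo $3$, the cyclically consecutive entries of this triple increase by $1$, $2$ and $0$, in this order. So the cyclic triple determines its first entry, and hence $a$ and $\beta$. This gives condition (i) of Lemma~\ref{lem:trail}. The quotient digraph has vertex set $\ZZ_q$ and arcs $a\to a+\beta$. Thus the set of transits is balanced and satisfies (ii) and (iii).

At a line of type $a$, the entry following $a$ is $a+\beta$ in the outgoing word belonging to $\beta$, and $1-2a+\beta$ in the incoming one. Since $|B|(q-1)$ is even,
$$\delta=|B|\sum_{a\in\ZZ_q}(3a-1)=0 .$$
Now consider the words with triple $(0,1,0)$, which arise from $a=0$ and $\beta=1$. Each lies on two lines of type $0$. Let its transit start at the line corresponding to the third entry instead of the first. The quotient digraph is unchanged, but the entry following the type is now $0$ instead of $1$. Hence $\delta$ becomes $-1$, and Lemma~\ref{lem:trail} applies.

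If $q$ is even, so is the step $q^2/3$. If $q>3$ is odd, only $q$ of the $q^2/3$ orbits of words occur in transits. In both cases the cycle is extendable.
\end{proof}

\noindent{\bf Remark.} For $q=3$ the construction gives the track
$$022222002\ 211111221\ 100000110,$$
which shows all $27$ ternary words of length $3$ when it is read at the offsets $0$, $3$ and $6$.\bigskip

For $p\ge5$ we work with three moments of a word. For $i\in\ZZ$ define the following elements of $\ZZ_p$:
$$J(x,i)=\sum_{k=1}^{p}x_{i+k}=S(x)+i,\qquad
\mu(x,i)=\sum_{k=1}^{p-1}kx_{i+k},\qquad
\eta(x,i)=\sum_{k=1}^{p-1}k^2x_{i+k}.$$
The sums $\sum k$ and $\sum k^2$ over $1\le k\le p-1$ vanish modulo $p$, so these values depend only on $x$ and on $i$ modulo $p$. They do not change when $(x,i)$ is replaced by $(\rho x,i-1)$. Moreover, $\mu$ and $\eta$ do not involve the positions congruent to $i$, so they are functions of the line $\ell$ of direction $i$ through $x$. Directly from the definitions,
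\begin{equation}
\label{eq:diff}
\mu(x,i+1)-\mu(x,i)=-J(x,i),\qquad
\eta(x,i+1)-\eta(x,i)=J(x,i)-2\mu(x,i).
\end{equation}

We call $\lambda=3-32\mu(x,i)$ the {\em label} of $\ell$, and $j=4J(x,i)-2$ the {\em index} of the pair $(x,\ell)$. The constants are chosen only to make the numbers below convenient. When $i$ increases by $1$, the index increases by $4$, and both $\lambda$ and $j^2$ increase by $32J(x,i)$. Hence
$$c(x)=\lambda-j^2$$
does not depend on $i$. We call it the {\em colour} of $x$. Labels, indices and colours are $\rho$-invariant and have the following properties.

\begin{itemize}
\item[(a)] A word of colour $c$ lies on exactly one line with each index $j\in\ZZ_p$, and this line has label $c+j^2$.
\item[(b)] A line of label $\lambda$ and direction $i$ contains exactly $q/p$ words with each index $j$. They have colour $\lambda-j^2$, and their values of $S$ form the coset of $p\ZZ_q$ given by $S\equiv(j+2)/4-i\pmod p$.
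\item[(c)] In passing from the line with index $j$ to the line with index $j'$ through a word of colour $c$, the pair (direction, $\eta$) changes by
$$\Bigl(\frac{j'-j}{4},\ \frac{c\,(j'-j)}{64}+\theta(j,j')\Bigr),$$
where $\theta(j,j')$ depends only on $j$ and $j'$.
\end{itemize}

Properties (a) and (b) are immediate. For (c), note that by (\ref{eq:diff}) one step from $i$ to $i+1$ changes $\eta$ by $(c+j^2-3)/16+(j+2)/4$, and add up these changes.

\begin{lemma}
\label{lem:p}
Let $p\ge5$. Then a generator of $\la\rho\ra$ rotates an extendable Hamilton cycle of $H(p,q)$.
\end{lemma}

\begin{proof}
Let $a=\lfloor\sqrt p\rfloor$ and $s=a^2$. Then $4\le s\le p-1$ and $s\ge(p+1)/2$. The last inequality is clear for $p=5,7$, and for $a\ge3$ it follows from $p\le a^2+2a<2a^2$.

By the {\em rule} $(c;j,j')$ we mean the set of all transits through words of colour $c$, from the line with index $j$ to the line with index $j'$. Let $\T$ be the union of the rules
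$$(0;a,1),\qquad (c;0,\varepsilon_c)\quad(1\le c\le s-1),\qquad(-1;-2,2),$$
where the signs $\varepsilon_c=\pm1$ will be chosen shortly. By (a), the first $s$ rules lead around the cycle of labels $s\to1\to2\to\cdots\to s$, and the last rule leads from label $3$ to label $3$. By (b), the set $\T$ is balanced, and the vertices of $D=D(\T)$ are all the lines with labels in $\{1,\ldots,s\}$.

The colours in the rules are distinct, so condition (i) of Lemma~\ref{lem:trail} holds. The lines through any word carry $(p+1)/2$ different labels. One of them lies in $\{1,\ldots,s\}$, because $s\ge(p+1)/2$. This gives (ii).

\medskip
{\em The choice of signs.} By (c), following the first $s$ rules once around, from label $3$ back to label $3$, changes (direction, $\eta$) by a vector $h\in\ZZ_p^2$ that depends only on the signs. A step by the last rule changes it by a fixed vector $g$ with first coordinate $1$. Changing $\varepsilon_c$ from $1$ to $-1$ adds to $h$ the vector
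$$\bigl(-1/2,\ -c/32+\theta(0,-1)-\theta(0,1)\bigr).$$
For $c=1$ and $c=2$ these two vectors are linearly independent, so one of them is not a multiple of $g$. We can therefore choose the signs so that $h$ is not a multiple of $g$. Going once around and then using the last rule a suitable number of times, we obtain the following.

\begin{itemize}
\item[$(*)$] Some component of $D$ contains two lines of label $3$ with the same direction and different values of $\eta$.
\end{itemize}

{\em Connectedness.} Let $U$ be the additive group of all sequences $u$ over $\ZZ_q$ with $u_{i+p}=u_i$ and
$$\sum_{i=0}^{p-1}u_i\equiv\sum_{i=0}^{p-1}iu_i\equiv0\pmod p .$$
The translation $x\mapsto x+u$ by an element of $U$ preserves $J$ and $\mu$, so it is an automorphism of $D$. Any two lines of label $3$ with the same direction differ by such a translation. Indeed, choose words on them with the same index and take their difference.

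Every component of $D$ contains a line of label $3$. By the last rule, it then contains such lines in every direction. Hence $U$ permutes the components transitively. As $U$ is abelian, all components have the same stabilizer $U_0$. Since $\rho$ also permutes the components, $U_0$ is closed under shifting sequences.

The sequence with entry $p$ at the positions congruent to $i$ and entry $0$ elsewhere lies in $U$ and fixes each line of direction $i$. Hence it lies in $U_0$. Thus $U_0$ is the full preimage, under reduction modulo $p$, of a shift-invariant subspace of $\ZZ_p^p$. Identifying $u$ with $\sum u_iT^i$, we may view this subspace as an ideal $I$ of
$$\ZZ_p[T]/(T^p-1)=\ZZ_p[T]/(T-1)^p .$$
Every ideal of this ring is generated by a power of $T-1$, and $U$ is the preimage of the ideal generated by $(T-1)^2$.

Translation by $u\in U$ changes $\eta$ by $\sum i^2u_i$. So by $(*)$ there is $u\in U_0$ with $\sum i^2u_i\not\equiv0\pmod p$. The corresponding polynomial is not divisible by $(T-1)^3$. Therefore $I$ is generated by $(T-1)^2$ and $U_0=U$. Hence $D$ is connected.

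\medskip
{\em The value of $\delta$.} At a line $\ell$, consider $q/p$ outgoing words with index $j$ and $q/p$ incoming words with index $j'$. By (b), together they contribute $(q/p)b$ to $\delta(\ell)$, where $b$ is any integer congruent to $(j-j')/4$ modulo $p$. Thus $\delta(\ell)$ is a multiple of $q/p$ that depends only on the label of $\ell$.

The $q^{p-1}$ lines of direction $0$ are equally distributed among the $p$ labels, and each orbit of lines contains $q$ of them. So each label is carried by $q^{p-2}/p$ orbits. This number is divisible by $p$, and it follows that $\delta(\T)=0$.

Finally, let $z$ be the word with $z_1=\cdots=z_p=0$. Let $\ell$ and $\ell'$ be the lines of directions $0$ and $1$ through $z$. Their indices are $-2$ and $2$, and $\ell$ has label $3$. Hence $c(z)=-1$ and $(\ell,z,\ell')\in\T$. The word $\rho z=(0,\ldots,0,1)$ lies on $\ell$, so $\rho\ell'=\ell$. Thus the orbit of this transit is a loop of $D/\rho$. At $\ell$ it provides the outgoing word $z$ and the incoming word $\rho z$, and so it contributes $-1$ to $\delta(\T)$.

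Delete this orbit from $\T$. The remaining set is balanced, satisfies (i), (ii) and (iii), and has $\delta=1$. The word $z$ now occurs in no transit, and Lemma~\ref{lem:trail} completes the proof.
\end{proof}

The three lemmas on $p=2$, $p=3$ and $p\ge5$ combine as follows.

\begin{proposition}
\label{pro:prime}
Let $p$ be a prime divisor of $q\ge3$. Then $H(p,q)$ has a Hamilton cycle rotated by a cyclic automorphism whose order is divisible by every prime divisor of $q$. If $q\ge4$, the cycle can be chosen to be extendable.
\end{proposition}

\section{Composite lengths}
\label{sec:comp}

In this section we show that an extendable cycle of a graph yields a rotated Hamilton cycle in suitable Cartesian powers of that graph. We divide the power into cubical cells, choose one cell from each orbit, and join the chosen cells by switches along a tree. Joining cycles along a spanning tree is a standard device; for square cells in the plane see \cite{GR}. We first prepare a single cell.

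\begin{lemma}
\label{lem:cell}
Let $L\ge3$ and $m\ge2$. Let $F$ be the path $1,2,\ldots,L$, with the additional edge $\{1,3\}$ if $L$ is odd. Then $F^m$ has a Hamilton cycle $Z$ and a Hamilton path $R$ from $(1,1,\ldots,1)$ to $(L,1,\ldots,1)$ that share $2m+3$ distinct edges
$$e_1^-,\ e_1^+,\ \ldots,\ e_m^-,\ e_m^+,\ f_1,\ f_2,\ f_3$$
with the following property. Both ends of $e_i^-$ have $i$-th coordinate $1$, and $e_i^+$ is obtained from $e_i^-$ by changing this coordinate to $L$.
\end{lemma}

\begin{proof}
We use induction on $m$. Let $m=2$, and refer to the vertices $(x,y)$ with fixed $y$ as row $y$, and to those with fixed $x$ as column $x$. The grid formed by rows $2,\ldots,L$ has a Hamilton cycle $Z'$ containing all $L-1$ path edges of row $2$. For even $L$, traverse row $2$ and return through rows $3,\ldots,L$ column by column, alternately up and down. For odd $L$, start at $(L,2)$, traverse columns $1,\ldots,L-1$ row by row, alternately to the left and to the right, and return down column $L$. The cycle $Z'$ contains both grid edges at each of the corners $(1,L)$ and $(L,L)$.

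To obtain $Z$, for every $x<L$ with $L-x$ odd replace the edge $(x,2)(x+1,2)$ of $Z'$ by the path
$$(x,2),\ (x,1),\ (x+1,1),\ (x+1,2).$$
If $L$ is odd, then also replace the edge $(2,1)(3,1)$ by the path $(2,1),(1,1),(3,1)$. To obtain $R$, merge the path along row $1$ with $Z'$ by a switch at the edges $(L-1,1)(L,1)$ and $(L-1,2)(L,2)$. Both $Z$ and $R$ contain the seven distinct edges
$$\begin{array}{lll}
e_1^-=(1,L-1)(1,L), & e_1^+=(L,L-1)(L,L), &\\[2pt]
e_2^-=(1,1)(2,1), & e_2^+=(1,L)(2,L), &\\[2pt]
f_1=(L-1,1)(L-1,2),\quad & f_2=(L,1)(L,2), & f_3=(L-1,L)(L,L).
\end{array}$$

For the inductive step, divide $F^{m+1}$ into $L$ layers according to the last coordinate. Put a copy of $Z$ in each of the layers $2,\ldots,L$, and a copy of $Z$ or of $R$ in layer $1$. Merge layers $t$ and $t+1$ by a switch at their copies of $f_1$ if $t$ is odd, and of $f_2$ if $t$ is even. This gives the new cycle or the new path, respectively.

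As the new $e_i^\pm$ for $i\le m$ take the copies in layer $1$. As $e_{m+1}^-$ and $e_{m+1}^+$ take the copies of $f_3$ in layers $1$ and $L$. As the new $f_1,f_2,f_3$ take the copies of $e_1^-,e_1^+,e_2^-$ in layer $2$.
\end{proof}

\begin{propos%
ition}
\label{pro:power}
Let $A$ be a graph with an extendable Hamilton cycle rotated by an automorphism $\sigma$ of order $k$. Let $m\ge2$ be an integer all of whose prime divisors divide $k$. Then
$$\tau(a_1,\ldots,a_m)=(\sigma(a_m),a_1,\ldots,a_{m-1})$$
rotates a Hamilton cycle of $A^m$.
\end{proposition}

\begin{proof}
Let $L$ be the step. Label the vertices of $A$ by $\ZZ_{kL}$ along the cycle, so that $\sigma(a)=a+L$. If $L$ is odd, choose the labelling so that $1,2,3$ form a triangle. For $b\in\ZZ_k^m$ define the {\em cell}
$$Q_b=Lb+\{1,\ldots,L\}^m .$$
The cells partition the vertex set of $A^m$, and each is spanned by a translate of the graph $F^m$ of Lemma~\ref{lem:cell}.

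The automorphism $\tau$ has order $mk$ and permutes the cells according to
$$(b_1,\ldots,b_m)\mapsto(b_m+1,b_1,\ldots,b_{m-1}).$$
Its $m$-th power adds $1$ to each entry of $b$. By Lemma~\ref{lem:free}, all cell stabilizers in $\la\tau\ra$ are trivial. In particular, $\tau$ is semiregular. Moreover, if we choose one cell from each orbit of cells, then their union meets each orbit of vertices exactly once.

Let $\mathbf{1}_i$ be the $i$-th unit vector, and let $\Gamma$ be the graph on $\ZZ_k^m$ with edges $\{b,b+\mathbf{1}_i\}$. It is connected, and $\tau$ acts on it by automorphisms. We grow a tree $\Theta$ in $\Gamma$, starting from the vertex $0$. As long as some orbit is not represented in $\Theta$, there is an edge of $\Gamma$ from a represented orbit to an unrepresented one. Applying a power of $\tau$, we may assume that this edge starts in $\Theta$, and we add it to $\Theta$. In the end $\Theta$ contains exactly one vertex of each orbit.

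Put the path $R$ of Lemma~\ref{lem:cell} in $Q_0$, and a translate of the cycle $Z$ in $Q_b$ for every other vertex $b$ of $\Theta$. For each edge $\{b,b+\mathbf{1}_i\}$ of $\Theta$, perform a switch at the copy of $e_i^+$ in $Q_b$ and the copy of $e_i^-$ in $Q_{b+\mathbf{1}_i}$. This is possible, because the second edge arises from the first by adding $1$ to the $i$-th coordinate. No edge is needed for two switches. Since $\Theta$ is a tree, every switch merges two different components.

The result is a path from $(1,\ldots,1)$ to $(L,1,\ldots,1)$ that meets every orbit of $\tau$ exactly once. Its last vertex is adjacent to
$$(L+1,1,\ldots,1)=\tau(1,\ldots,1),$$
so Lemma~\ref{lem:lift} applies with $v=1$.
\end{proof}

\section{The proof of the main theorem}
\label{sec:proof}

\noindent{\sc Proof of Theorem~\ref{the:main}:}
Suppose that a single-track code of period $q^n$ exists. Each of its $q^n$ steps changes exactly one track, and all $n$ tracks change equally often. Hence $n$ divides $q^n$, and so every prime divisor of $n$ divides $q$.

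Conversely, suppose that every prime divisor of $n$ divides $q$. The case $n=1$ is trivial. If $n$ is a prime, the code exists by Proposition~\ref{pro:prime} and Lemma~\ref{lem:track}. If $n$ is composite and $q=3$, then Proposition~\ref{pro:etzion} applies.

It remains to consider $q\ge4$ and $n=pm$, where $p$ is a prime and $m\ge2$. By Proposition~\ref{pro:prime}, the graph $A=H(p,q)$ has an extendable Hamilton cycle rotated by a cyclic automorphism $\sigma$ whose order is divisible by every prime divisor of $m$. By Proposition~\ref{pro:power}, the automorphism $\tau$ rotates a Hamilton cycle of $A^m=H(n,q)$. It permutes the $m$ blocks of $p$ coordinates cyclically, and $\tau^m$ acts on each block as $\sigma$. Hence $\tau$ is cyclic, and Lemma~\ref{lem:track} gives the required code. \hfill$\Qed$

\end{document}
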